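\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Yc}{Y_{\rm c}}
\newcommand{\Ys}{Y_{\rm s}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Violations of facet Bell inequalities]
{Quantum violation of facet Bell inequalities is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that no algorithm decides whether a given facet of a two-party local polytope is violated by a quantum correlation. The problem is RE-complete, even under the promise that quantum correlations either satisfy the inequality or violate it as strongly as non-signalling correlations do. We also obtain a facet that holds for all tensor product correlations and is maximally violated by a quantum commuting one, and we show that the dimension needed to violate a facet has no computable bound. These results give a strong negative answer to the two-party case of Gill's question whether every proper facet has a quantum violation. They follow from a construction that turns any synchronous game into a facet inequality. Its soundness rests on a quantitative form of the mirroring argument for imitation games, arranged so that no error term remains.
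\end{abstract}

\maketitle

\section{Introduction}

The set $\cl C_{\rm loc}$ of local correlations in a Bell scenario is a polytope, so every Bell inequality follows from finitely many \emph{facet} inequalities. A facet is called \emph{proper} if it fails for some non-signalling correlation. Gill \cite[Problem 26.B]{gill} asked whether every proper facet is violated by a quantum correlation. For three or more parties the answer is negative \cite{gyni}. For two parties, the results in the literature point in the opposite direction. Several families of inequalities without quantum violation were shown not to be facets in \cite{rqsma}. Escol\`a, Calsamiglia and Winter \cite{ecw} proved that every proper facet arising from an XOR game is violated, and left the general two-party case open. Ramanathan \cite{ram} proved that every proper two-party facet is violated by almost quantum correlations. More recently, two-qubit violations were found for all proper facets in which one party has just two measurements, one of them binary \cite{gen}.

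For arbitrary Bell inequalities, the quantum bound is known to be inaccessible to computation. Slofstra \cite{slofstra} showed that the existence of perfect approximately quantum strategies is undecidable. Ji, Natarajan, Vidick, Wright and Yuen \cite{mip} showed that the quantum value of a game cannot even be approximated, and deduced that the closure $\cl C_{\rm qa}$ of the set $\cl C_{\rm q}$ of quantum correlations differs from the set $\cl C_{\rm qc}$ of quantum commuting ones. These theorems do not pass to facets in any evident way. One can write an inequality as a positive combination of facets, but quantum correlations may satisfy the combination while violating its summands. Moreover, the absence of a violation is an exact statement, and a soundness estimate with any loss at all does not establish it.

In this paper we show that facets are nevertheless as hard as arbitrary synchronous games. From such a game $\cl G$ and a number $\delta>0$ we compute a proper two-party facet $\cl I\geq 2$, where $\cl I$ has non-negative coefficients. If $\cl G$ has a perfect quantum strategy then $\cl I$ vanishes on some quantum correlation. If every quantum strategy for $\cl G$ has total loss at least $\delta$, then the facet has no quantum violation. The same holds in the commuting model (Theorem \ref{th_main}). It follows that Gill's question, asked of an individual facet, is undecidable (Corollary \ref{c_re}), and that its answer can depend on whether the tensor product or the commuting model is used (Corollary \ref{c_tsirelson}). The existence of a proper two-party facet that holds on all of $\cl C_{\rm qc}$ is the simplest special case.

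Our starting point is the theory of imitation games of Lupini et al.\ \cite{lmp}. In a perfect strategy for such a game, each player's operators are mirrored by operators of the other player. Products can then be moved from one side to the other, and measurements that share a variable agree on it \cite[Proposition 4.9, Theorems 5.1 and 6.1]{lmp}. We apply this idea to strategies that are forced to make two errors. Mirroring yields measurements that locate the errors, at first only approximately. We use these to repair the strategy, and the repaired strategy yields better measurements. The process is a contraction, which is why the resulting bound is exact. The mirror is supplied by the standard form of a von Neumann algebra, as in \cite{lin,mdls}. The estimates for combining nearly consistent measurements are of the kind developed in \cite{iv,mip}, and scoring answers by residues is familiar from \cite{bkp,cglmp}.

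After the preliminaries in Section \ref{s_prel}, we collect the estimates for mirrored measurements in Section \ref{s_mirror}. In Section \ref{s_ineq} we associate a Bell inequality with a constraint system, and in Section \ref{s_tight} we prove that it is a facet. Section \ref{s_quantum} contains the exact quantum bound, and Section \ref{s_main} the main theorem and its consequences.

\section{Preliminaries}\label{s_prel}

A \emph{scenario} consists of finite question sets $X$ and $Y$, for Alice and Bob, and finite non-empty answer sets $A_x$ and $B_y$. We use the classes
$$\cl C_{\rm loc}\subseteq \cl C_{\rm q}\subseteq \cl C_{\rm qa}\subseteq \cl C_{\rm qc}\subseteq \cl C_{\rm ns}$$
of \cite[Section 2]{lmp}. Thus $p\in\cl C_{\rm qc}$ if $p(a,b|x,y)=\langle E^x_aF^y_b\psi,\psi\rangle$ for a unit vector $\psi$ and projection-valued measures (PVMs) $E^x$ and $F^y$, each $E^x$ commuting with each $F^y$. We have $p\in \cl C_{\rm q}$ precisely when the Hilbert space can be chosen finite dimensional. Neither class changes if positive operator-valued measures (POVMs) are allowed. The letter ${\rm t}$ always stands for ${\rm q}$ or ${\rm qc}$.

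A \emph{Bell functional} has the form $\Lambda(p)=\sum\Lambda_{x,y}(a,b)\,p(a,b|x,y)$; constants are included. A deterministic strategy is a pair $(\alpha,\beta)$ in $\prod_xA_x\times\prod_yB_y$, and on it $\Lambda$ takes the value
$$\Lambda(\alpha,\beta)=\sum_{x,y}\Lambda_{x,y}(\alpha_x,\beta_y).$$
Suppose that $\cl I\geq 2$ on $\cl C_{\rm loc}$. Call $(\alpha,\beta)$ \emph{tight} if $\cl I(\alpha,\beta)=2$. The inequality is a facet if and only if some strategy is not tight, and every Bell functional vanishing on the tight strategies agrees on all deterministic strategies with a multiple of $\cl I-2$.

A \emph{game} $\cl G$ is a scenario with a set $N(\cl G)$ of forbidden quadruples $(x,y,a,b)$. We write
$$\delta_{\rm t}(\cl G)=\inf_{p\in\cl C_{\rm t}}\ \sum_{(x,y,a,b)\in N(\cl G)}p(a,b|x,y).$$
A \emph{perfect ${\rm t}$-strategy} is a correlation in $\cl C_{\rm t}$ for which the sum is zero. The game is \emph{synchronous} if the players have the same questions and answers, and different answers to equal questions are forbidden. We use the main theorem of \cite{mip} in the following form; see \cite{ms} for its formulation with synchronous games.

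\begin{theorem}[\cite{mip}]\label{th_mip}
From a Turing machine $M$ one can compute a synchronous game $\cl G_M$ such that $\cl G_M$ has a perfect ${\rm q}$-strategy if $M$ halts on the empty input, and $\delta_{\rm q}(\cl G_M)\geq 1/2$ otherwise.
\end{theorem}

Let $\bb F$ be the field with three elements.

\begin{definition}
A \emph{constraint system} $\Gamma$ consists of a finite set $V$ of variables and, for $j=1,\dots,k$, non-empty sets $V_j\subseteq V$ and $K_j\subseteq\bb F^{V_j}$. We require every variable to lie in some, but not all, of the sets $V_j$. A \emph{solution} is an element of $\bb F^V$ whose restriction to each $V_j$ lies in $K_j$. In the game $\cl G_\Gamma$ the players receive $j$ and $j'$, answer with elements of $K_j$ and $K_{j'}$, and must agree on $V_j\cap V_{j'}$.
\end{definition}

The game $\cl G_\Gamma$ is a variable assignment game in the sense of \cite[Example 4.6]{lmp}. Conversions like the next one are standard (compare \cite{kps,ms}).

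\begin{lemma}\label{l_convert}
From a synchronous game $\cl G$ one can compute a constraint system $\Gamma$ without solutions such that
\begin{itemize}
\item[(i)] if $\cl G$ has a perfect ${\rm t}$-strategy then so does $\cl G_\Gamma$;
\item[(ii)] $\delta_{\rm t}(\cl G)\leq 9|N(\cl G)|\,\delta_{\rm t}(\cl G_\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a variable $(i,o)$ for every question $i$ and answer $o$ of $\cl G$. All constraints allow only the values $0$ and $1$. The constraint $i$ says that exactly one of the variables $(i,o)$ equals $1$. For $\nu=(i,i',o,o')\in N(\cl G)$, the constraint $\nu$ says that $(i,o)$ and $(i',o')$ are not both $1$. Add, on nine new variables, the six constraints of the magic square \cite{mermin}. These have no solution, but are satisfied by projections in $M_4$ that commute within each constraint.

(i) By \cite[Theorems 5.1 and 5.3]{lmp}, there is a C*-algebra $\cl A$ with a tracial state, finite dimensional if ${\rm t}={\rm q}$, containing PVMs $(P_{i,o})_o$ such that $P_{i,o}P_{i',o'}=0$ on $N(\cl G)$. Every variable now has a projection in $\cl A\otimes M_4$. Those in the $j$-th constraint commute, and their joint PVM $(P^j_\kappa)$ is supported on $K_j$. If $\tau$ is the product trace, then $\tau(P^j_\kappa P^{j'}_{\kappa'})$ is a perfect ${\rm t}$-strategy for $\cl G_\Gamma$.

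(ii) Take a projective strategy for $\cl G_\Gamma$ with vector $\psi$ and total loss $\epsilon$, and play $\cl G$ using the constraints $i$. Fix $\nu=(i,i',o,o')\in N(\cl G)$. Let $E$ and $E_\nu$ be Alice's projections, on the questions $i$ and $\nu$, for the event that $(i,o)$ equals $1$. Let $F_\nu$ be Bob's projection for this event on the question $\nu$, and let $F'$ be his projection, on the question $i'$, for the event that $(i',o')$ equals $1$. The numbers $\|(E-F_\nu)\psi\|^2$, $\|(F_\nu-E_\nu)\psi\|^2$ and $\|F'E_\nu\psi\|^2$ are probabilities of losing events. Hence $\|F'E\psi\|^2\leq 9\epsilon$, and it remains to sum over $\nu$.
\end{proof}

\section{Mirror models}\label{s_mirror}

\begin{definition}
A \emph{mirror model} consists of a von Neumann algebra $\cl M$ on a Hilbert space $\cl H$, an antiunitary involution $J$ with $J\cl MJ\subseteq\cl M'$, and a unit vector $\xi=J\xi$, such that the form
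$$\mu(S,T)=\langle S\tilde T\xi,\xi\rangle,\qquad\text{where } \tilde T=JTJ,$$
is positive semidefinite on the selfadjoint part of $\cl M$. We call it a \emph{${\rm q}$-model} if $\cl H$ is finite dimensional, and a \emph{${\rm qc}$-model} in any case.
\end{definition}

The form $\mu$ is real and symmetric, and $\mu(S,T)=\|S^{1/2}\tilde T^{1/2}\xi\|^2$ when $S,T\geq0$. Any two POVMs $P$ and $Q$ in $\cl M$, commuting or not, therefore have a \emph{joint distribution} $\mu(P_u,Q_v)$. Its marginals are given by the state $\varphi=\mu(\cdot,1)$. Probabilities and expectations involving two POVMs always refer to this distribution.

\begin{lemma}\label{l_model}
If $p\in\cl C_{\rm t}$, then $p(a,b|x,y)=\mu(E^x_a,F^y_b)$ for some POVMs $E^x$ and $F^y$ in a ${\rm t}$-model.
\end{lemma}

\begin{proof}
Let $p$ be given by PVMs $E^x$, $Q^y$ and a vector $\psi$, and let $\cl M$ be the von Neumann algebra generated by Alice's projections. Represent $\cl M$ in standard form \cite{haagerup} on a space $\cl H$, finite dimensional if $\cl M$ is. Then $J\cl MJ=\cl M'$, and there is a self-dual cone, fixed pointwise by $J$ and invariant under all $SJSJ$, which contains a vector $\xi$ inducing the same state on $\cl M$ as $\psi$. This is a mirror model.

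The map $S\xi\mapsto S\psi$, extended by zero on $(\cl M\xi)^\perp$, is a partial isometry $W$ intertwining the two actions of $\cl M$. The positive operators $W^*Q^y_bW$ lie in $\cl M'$ and add up to $W^*W$. Add $1-W^*W$, which annihilates $\xi$, to one of them, and conjugate by $J$ to obtain $F^y$.
\end{proof}

A POVM $(P_i)_{i=1}^d$ in a model can be made projective by enlarging the model. Let $M_{d+1}(\cl M)$ act on the first two factors of $\cl H\otimes\bb C^{d+1}\otimes\bb C^{d+1}$. Use the vector $\xi\otimes \e_0\otimes \e_0$ and the conjugation $\zeta\otimes \e_i\otimes \e_j\mapsto J\zeta\otimes \e_j\otimes \e_i$. The new form is $\mu(S_{00},T_{00})$. If $W$ is the column $(P_i^{1/2})_i$, then
$$U=\begin{pmatrix}0&W^*\\ W&1-WW^*\end{pmatrix}$$
is a selfadjoint unitary. The projection $Ue_{ii}U$ has corner $P_i$, and $Ue_{00}U$, which has corner $0$, can be added to any one of them. Replacing all other POVMs by their amplifications, we preserve all joint distributions, all PVMs, and finite dimensionality. We refer to this step as \emph{dilation}.

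For POVMs $P$ and $Q$ with the same outcomes, let
$$\dis(P,Q)=1-\sum_u\mu(P_u,Q_u)$$
be the probability that they disagree. Since $\sum_u\mu(P_u-Q_u,P_u-Q_u)\geq0$,
\begin{equation}\label{eq_self}
\dis(Q,Q)\leq 2\dis(P,Q).
\end{equation}
If $P$ and $Q$ are PVMs then
\begin{equation}\label{eq_vec}
\sum_u\|(P_u-\tilde Q_u)\xi\|^2=2\dis(P,Q).
\end{equation}

\begin{lemma}\label{l_transfer}
Let $(Q_u)$ be a POVM, let $P_{i,u}\geq0$ satisfy $\sum_{i,u}P_{i,u}\leq1$, and let $0\leq T_{i,u}\leq 1$, all in $\cl M$. Then
$$\sum_{i,u}\mu(P_{i,u},T_{i,u})\leq 3\sum_{i,u}\mu(P_{i,u},1-Q_u)+3\sum_{i,u}\mu(Q_u,T_{i,u})+6\dis(Q,Q).$$
In particular, for POVMs $P$, $Q$, $R$ with the same outcomes,
\begin{equation}\label{eq_triangle}
\dis(P,R)\leq 15\big(\dis(P,Q)+\dis(Q,R)\big).
\end{equation}
\end{lemma}

\begin{proof}
By dilation, assume that $Q$ is a PVM. Write $\xi$ as the sum of $(1-\tilde Q_u)\xi$, $Q_u\xi$ and $(\tilde Q_u-Q_u)\xi$, and apply the commuting contractions $P_{i,u}^{1/2}$ and $\tilde T_{i,u}^{1/2}$. We obtain
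$$\mu(P_{i,u},T_{i,u})\leq 3\mu(P_{i,u},1-Q_u)+3\mu(Q_u,T_{i,u})+3\|P_{i,u}^{1/2}(\tilde Q_u-Q_u)\xi\|^2.$$
Now sum and use (\ref{eq_vec}). For (\ref{eq_triangle}), take $T_u=1-R_u$ and use (\ref{eq_self}).
\end{proof}

\begin{lemma}\label{l_pinch}
Let $(R_u)$ and $(R'_v)$ be commuting PVMs, $(P_v)$ a PVM and $(Q_u)$ a POVM in $\cl M$. The POVM $Q'_u=\sum_vP_vQ_uP_v$ satisfies
$$\dis(Q',R)\leq 2\dis(Q,R)+4\dis(P,R').$$
\end{lemma}

\begin{proof}
We have $\dis(Q',R)=\sum_{u,v}\|(1-Q_u)^{1/2}\tilde R_uP_v\xi\|^2$. Writing $P_v\xi=\tilde R'_v\xi+(P_v-\tilde R'_v)\xi$, we bound this by
$$2\sum_{u,v}\|(1-Q_u)^{1/2}\tilde R_u\tilde R'_v\xi\|^2+2\sum_v\|(P_v-\tilde R'_v)\xi\|^2,$$
which equals the right hand side.
\end{proof}

\section{The inequality of a constraint system}\label{s_ineq}

Fix a constraint system $\Gamma$ with $k$ constraints. Let $m\geq15$ and $n>2m$ be multiples of $3$. Alice's question set $X$ is the disjoint union of sets $X_1,\dots,X_k$ of size $m$. We single out two distinct questions $x_0$ and $x_1$.

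A \emph{type} is a pair $(T,R)$ of disjoint subsets of $X$ with $|T|=3$ and $x_0\notin R$, such that
$$|R|=2,\qquad\text{or}\qquad |R|\in\{0,3\}\ \text{ and }\ x_1\notin T.$$
Bob's question set $Y$ is the disjoint union of \emph{blocks} of size $n$: a block $Y_{T,R}$ for each type and a block $Y_v$ for each variable $v$. His answers lie in $\bb F$. The \emph{core} $\Yc$ is the union of the blocks $Y_{T,R}$, and $\Ys$ is the union of those with $|R|=2$. For $x\in X_j$, set
$$U_j=\Yc\cup\bigcup_{v\in V_j}Y_v,\qquad S_x=U_j\setminus\bigcup_{(T,R):\,x\in T}Y_{T,R}.$$
For $x\neq x_0$, let $S'_x\subseteq S_x$ be the union of the blocks $Y_{T,R}$ with $x\in R$, and let $O_x=S_x\cap\Yc$. Finally, set $S'_{x_0}=\Ys$ and $O_{x_0}=S_{x_0}\cap\Ys$. Writing $\one_S\in\bb F^Y$ for the indicator of $S$, we have
\begin{equation}\label{eq_sums}
\sum_{x\in X}\one_{S_x}=0,\qquad\sum_{x\in X}\one_{S'_x}=0,\qquad \Yc\subseteq\Ys\cup S_{x_1}.
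\end{equation}

A \emph{word} is a function $a$ from a set $\dom a\subseteq Y$ to $\bb F$. It is extended by zero when we form the pairing $\langle\cdot,\cdot\rangle$ of $\bb F^Y$. We write $\wt(a)$ for the number of its non-zero entries, and $d(a,z)$ for the number of points of $\dom a\cap\dom z$ at which $a$ and $z$ differ. For $t\in\bb F$, let $[t]\in\{0,1,2\}$ be its representative, and set $\ell(a)=\sum_y[a_y]$. Note that $[t+t']\leq[t]+[t']$.

Let $s=\lfloor\sqrt n\rfloor$. For each $x$ we shall choose $g_{x,1},\dots,g_{x,s}\in\bb F^{O_x}$ and $h_{x,1},\dots,h_{x,s}\in\bb F^{S_x}$. The \emph{checks} of $x$ are these vectors, $\one_{S_x}$ and, if $x\neq x_0$, also $\one_{S'_x}$. Let $c_{x_0}=2$ and $c'_{x_1}=2$, and let all other $c_x$ and $c'_x$ be zero.

\begin{definition}
Alice's answer set $A_x$ consists of words of two kinds. The \emph{ordinary} answers are the $a\in\bb F^{S_x}$ with
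$$\langle\one_{S_x},a\rangle=c_x,\quad \langle\one_{S'_x},a\rangle=c'_x\ \ (\text{if }x\neq x_0),\quad\langle g_{x,i},a\rangle=1,\quad\langle h_{x,i},a\rangle=0$$
for all $i$. If $x\in X_j$ and $x\neq x_0$, there is one \emph{special} answer for each $\kappa\in K_j$. It has domain $S_x$, vanishes on the core, and is constantly $\kappa_v$ on $Y_v$. The only special answer to $x_0$ is the zero word with domain $\Ys$. We set
$$\cl I(p)=\sum_{x\in X}\sum_{a\in A_x}\sum_{y\in\dom a}\sum_{b\in\bb F}[a_y-b]\,p(a,b|x,y).$$
\end{definition}

\begin{lemma}\label{l_checks}
For all sufficiently large $n$, the checks can be chosen so that the following hold.
\begin{itemize}
\item[(a)] Distinct ordinary answers to $x$ differ in more than $2m$ places, and each has more than $3m$ non-zero entries in $O_x$.
\item[(b)] Let $x,x'\in X$, possibly equal. Suppose that a linear combination of the checks of the other questions has at most two non-zero entries outside $S_x\cup S_{x'}$. Then the checks $\one_{S_i}$, $i\neq x,x'$, have a common coefficient, and the remaining coefficients are zero.
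\item[(c)] Suppose that a linear combination of the checks of the questions other than $x_0$ has at most two non-zero entries outside $\Ys$. Then the checks $\one_{S'_i}$, $i\neq x_0$, have a common coefficient, and the remaining coefficients are zero.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the vectors $g_{x,i}$ and $h_{x,i}$ independently and uniformly. There are at most $(2|Y|+1)^{3m}$ vectors of weight at most $3m$. So (a) fails with probability at most $2|X|(2|Y|+1)^{3m}3^{-s}$, which tends to zero as $n\to\infty$.

Fix a block. Consider a combination of checks in which some random check whose domain contains the block has a non-zero coefficient. It is uniformly distributed on the block, so it has at most two non-zero entries there with probability at most $(2n+1)^23^{-n}$. There are at most $3^{|X|(2s+2)}$ combinations, and the number of blocks does not depend on $n$. For large $n$ we can thus arrange (a) together with the following property. If a combination has at most two non-zero entries on a block, then all random checks whose domain contains the block have coefficient zero. The combination is then constant on that block, and hence vanishes on it.

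Denote the coefficients of $\one_{S_i}$ and $\one_{S'_i}$ by $t_i$ and $t'_i$.

(b) Suppose first that $x\neq x'$, and consider the blocks with $x,x'\in T$ and $|R|=2$. For each $i\neq x,x'$, one of them lies in $O_i$. So all random checks have coefficient zero, and
$$\sum_{i\notin T}t_i+\sum_{i\in R}t'_i=0$$
for all these types. Varying $R$, and then $T$, shows that the $t'_i$ have a common value $t'$. Varying the third element of $T$ now shows that the $t_i$ have a common value $t$. The first sum is then $(|X|-3)t=0$, so $t'=0$.

If $x=x'$, apply this case to each pair $(x,x'')$ with $x''\neq x$, after discarding the checks of $x''$, which vanish outside $S_{x''}$.

(c) Consider the blocks with $|R|\in\{0,3\}$. As before, the random checks have coefficient zero. Put $t_{x_0}=0$. Taking $R=\emptyset$, we get $\sum_{i\notin T}t_i=0$ for every triple $T$ avoiding $x_1$. So $t_i$ is constant on $X\setminus\{x_1\}$, hence zero there, and then $t_{x_1}=0$ too. It follows that $\sum_{i\in R}t'_i=0$ for every triple $R$ avoiding $x_0$, so the $t'_i$ are equal.
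\end{proof}

We fix such $n$ and such checks; they can be found by exhaustive search. By (b), the only linear relation among all the checks, up to a scalar, is $\sum_x\one_{S_x}=0$. In particular, every question has ordinary answers. Also by (b), the span $\cl R_x$ of the checks of $x$ contains no vector of weight one.

By (a) and the inequality $n>2m$, distinct answers $a,a'\in A_x$ satisfy $d(a,a')>2m$. Call $z\in\bb F^{U_j}$ \emph{good} if each $x\in X_j$ has an answer $a$ with $d(a,z)\leq m$. This answer is unique, and we denote it by $\alpha_x(z)$. Call $w\in\bb F^{\Yc}$ \emph{light} if $\wt(w|_{\Ys})\leq m$ and $\wt(w)\leq 2m$.

\begin{lemma}\label{l_flux}
For each $w\in\bb F^{\Yc}$ that is not light there are $f_1(w),\dots,f_k(w)$ in $\bb F$, with sum $2$, such that the following hold for all good $z\in\bb F^{U_j}$, where $w=z|_{\Yc}$.
\begin{itemize}
\item[(i)] If $w$ is not light, then $\sum_{x\in X_j}\sum_{y\in\dom\alpha_x(z)}[\alpha_x(z)_y-z_y]\geq[f_j(w)]$.
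\item[(ii)] If $w$ is light, then there is $\kappa\in K_j$ such that, for each $v\in V_j$, at most $m$ entries of $z$ on $Y_v$ differ from $\kappa_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\wt(w|_{\Ys})>m$, and set
$$f_j(w)=\sum_{x\in X_j}\big(c_x-\langle\one_{S_x},w\rangle\big).$$
These add up to $2$ by (\ref{eq_sums}). The special answer to $x_0$ is not within distance $m$ of $z$. Every other answer $a\in A_x$ has domain $S_x$ and entry sum $c_x$, since $3$ divides $n$. Each point of $U_j\setminus\Yc$ lies in $S_x$ for all $m$ questions $x\in X_j$, and $3$ divides $m$. So the differences $\alpha_x(z)_y-z_y$ add up to $f_j(w)$, which gives (i).

Suppose that $\wt(w|_{\Ys})\leq m$ and $\wt(w)>2m$, and set
$$f_j(w)=\sum_{x\in X_j}\big(c'_x-\langle\one_{S'_x},w\rangle\big).$$
Again the sum is $2$. If $x_0\in X_j$ then $\alpha_{x_0}(z)$ is special, by Lemma \ref{l_checks}(a). If $x_1\in X_j$ then $\alpha_{x_1}(z)$ is ordinary, since otherwise the inclusion in (\ref{eq_sums}) would give $\wt(w)\leq2m$. Hence $\langle\one_{S'_x},\alpha_x(z)\rangle=c'_x$ for all $x\in X_j$. The differences with $y\in S'_x$ therefore add up to $f_j(w)$, which gives (i).

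If $w$ is light, then every $\alpha_x(z)$ is special by Lemma \ref{l_checks}(a), and any $x\in X_j\setminus\{x_0\}$ yields (ii).
\end{proof}

\begin{proposition}\label{p_basic}
\begin{itemize}
\item[(i)] If $\Gamma$ has no solution, then $\cl I\geq2$ on $\cl C_{\rm loc}$.
\item[(ii)] $\cl I(p)=0$ for some $p\in\cl C_{\rm ns}$.
\item[(iii)] If $\cl G_\Gamma$ has a perfect ${\rm t}$-strategy, then $\cl I(p)=0$ for some $p\in\cl C_{\rm t}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $\cl I(\alpha,\beta)\leq1$. Each $\beta|_{U_j}$ is then good, with nearest answers $\alpha_x$. If $w=\beta|_{\Yc}$ is not light, then $\cl I(\alpha,\beta)\geq\sum_j[f_j(w)]\geq2$. If it is light, the majority values of $\beta$ on the blocks $Y_v$ solve $\Gamma$. Both cases are impossible.

(ii) Let $a$ be a uniformly random ordinary answer. Let $b=a_y$ if $y\in S_x$, and let $b$ be uniform and independent of $a$ otherwise. Since $\cl R_x$ has no vector of weight one, $b$ is always uniform, so this correlation is non-signalling.

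(iii) On $x\in X_j\setminus\{x_0\}$, Alice plays the question $j$ of $\cl G_\Gamma$ and returns the corresponding special answer. On $x_0$ she returns the special answer. Bob answers $0$ on the core. On $y\in Y_v$ he plays a fixed constraint containing $v$ and returns the value of $v$.
\end{proof}

\section{Tight strategies}\label{s_tight}

Call a deterministic strategy \emph{ordinary} if all of Alice's answers are ordinary. Its \emph{error} is the family $\varepsilon=(\varepsilon^x)_{x\in X}$ with $\varepsilon^x=\alpha_x-\beta|_{S_x}$, and $\cl I(\alpha,\beta)=\sum_x\ell(\varepsilon^x)$. By (\ref{eq_sums}), the entries of $\varepsilon$ add up to $2$ in $\bb F$. Conversely, every family $\varepsilon$ with this property is the error of an ordinary strategy. Indeed, requiring each $\beta|_{S_x}+\varepsilon^x$ to be ordinary is a linear system for $\beta$, and it is consistent because the checks satisfy just one relation.

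A function on $\bb F^S$ will be called \emph{additive} if it is a sum of functions of single coordinates. Such a function is determined by its values at $0$, $\e_y$ and $2\e_y$ for $y\in S$, where $\e_y$ is the $y$-th basis vector.

\begin{proposition}\label{p_ordinary}
If a Bell functional $\Lambda$ vanishes on all tight ordinary strategies, then it agrees with a multiple of $\cl I-2$ on all ordinary strategies.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $\cl R=\sum_x\cl R_x$. On ordinary strategies, $\Lambda$ is a complex linear combination of the terms
$$\chi_{x,u,v}(\alpha,\beta)=\omega^{\langle u,\alpha_x\rangle+\langle v,\beta\rangle}=\omega^{\langle u,\varepsilon^x\rangle+\langle u+v,\beta\rangle},$$
where $u\in\bb F^{S_x}$, $v\in\bb F^Y$ and $\wt(v)\leq1$. The group $\cl R^\perp$ acts on ordinary strategies by translating $\beta$ and all $\alpha_x$ together. This preserves errors, and hence tightness. The term $\chi_{x,u,v}$ transforms according to the character given by $u+v$ modulo $\cl R$. Averaging against characters, we may therefore assume that $u+v$ lies in the same coset of $\cl R$ for all terms of $\Lambda$.

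We claim that $u+v$ may be taken to be the same vector $w$ for all terms. Adding an element of $\cl R_x$ to $u$ only multiplies $\chi_{x,u,v}$ by a constant. For two terms $\chi_{x,u,v}$ and $\chi_{x',u',v'}$, the vector $u+v-u'-v'\in\cl R$ has at most two non-zero entries outside $S_x\cup S_{x'}$. By Lemma \ref{l_checks}(b) and (\ref{eq_sums}),
\begin{equation}\label{eq_pair}
u+v-u'-v'\in\cl R_x+\cl R_{x'}.
\end{equation}
This proves the claim if only one question occurs. Otherwise, fix two terms with $x\neq x'$, and adjust $u$ and $u'$ so that $u+v=u'+v'=w$. For any further term $\chi_{x'',u'',v''}$, (\ref{eq_pair}) gives
$$u''+v''-w\in(\cl R_{x''}+\cl R_x)\cap(\cl R_{x''}+\cl R_{x'})=\cl R_{x''},$$
since any three distinct spaces $\cl R_i$ are independent. The claim follows.

We can now write
$$\Lambda=\omega^{\langle w,\beta\rangle}\Big(-2\gamma+\sum_x\phi_x(\varepsilon^x)\Big),$$
where $\gamma\in\bb C$, $\phi_x(0)=0$, and $\phi_x$ is a combination of a constant and the characters $\omega^{\langle u,\cdot\rangle}$ with $u\in\bb F^{S_x}$ and $\wt(w-u)\leq1$. The bracket vanishes whenever $\sum_x\ell(\varepsilon^x)=2$. Thus $\phi_x(\e_y)+\phi_{x'}(\e_{y'})=2\gamma$ whenever $x\neq x'$. As there are at least three questions, we obtain, for all $x$ and all $y,y'\in S_x$, possibly equal,
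\begin{equation}\label{eq_gamma}
\phi_x(\e_y)=\gamma,\qquad\phi_x(\e_y+\e_{y'})=2\gamma.
\end{equation}

If $w=0$, then each $\phi_x$ is additive, so $\phi_x=\gamma\ell$ and $\Lambda=\gamma(\cl I-2)$. Assume that $w\neq0$; we show that $\Lambda=0$.

Suppose that $w$ is not supported in $S_x$. Then at most one $u$ is admissible, and $\phi_x=c\,(\omega^{\langle u,\cdot\rangle}-1)$ for some $c\in\bb C$. With $\zeta=\omega^{u_y}$, (\ref{eq_gamma}) gives $c(\zeta-1)=\gamma$ and $c(\zeta^2-1)=2\gamma$, so $c(\zeta-1)^2=0$. As this holds for all $y\in S_x$, we get $\gamma=0$ and $\phi_x=0$. No point of $Y$ lies in every $S_x$, so this case occurs, and $\gamma=0$.

Suppose that $w$ is supported in $S_x$. Then $\phi_x=c+\omega^{\langle w,\cdot\rangle}\psi$ with $\psi$ additive. If $\wt(w)=1$, we can absorb $c$ into the second term. Otherwise, take distinct $y,y'$ in the support of $w$. By (\ref{eq_gamma}), $\psi$ agrees with $-c\,\omega^{-\langle w,\cdot\rangle}$ at $0$, $\e_y$, $\e_{y'}$ and $\e_y+\e_{y'}$. Additivity gives
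$$c\,(1-\omega^{-w_y})(1-\omega^{-w_{y'}})=0.$$
In both cases we may take $c=0$. Then $\psi$ vanishes at $0$ and at all $\e_y$ and $2\e_y$, so $\phi_x=0$.
\end{proof}

The extension to special answers is a lifting argument in the spirit of \cite{pironio}.

\begin{theorem}\label{th_facet}
If $\Gamma$ has no solution, then $\cl I\geq2$ is a proper facet of $\cl C_{\rm loc}$.
\end{theorem}

\begin{proof}
The inequality is valid and proper by Proposition \ref{p_basic}. Changing one answer of Bob in a tight ordinary strategy gives $\cl I\geq m-2$, so some strategy is not tight.

Let $\Lambda$ vanish on all tight strategies. After subtracting a multiple of $\cl I-2$, we may assume by Proposition \ref{p_ordinary} that it vanishes on all ordinary strategies. Fix a tuple $\alpha^0$ of ordinary answers. Let $\Lambda_x(a,\beta)$ be the value of $\Lambda$ at $(\alpha^0,\beta)$ after $\alpha^0_x$ is replaced by $a$. Then $\Lambda(\alpha,\beta)=\sum_x\Lambda_x(\alpha_x,\beta)$, each $\Lambda_x(a,\cdot)$ is additive, and $\Lambda_x(a,\cdot)=0$ for ordinary $a$. We must show the same for a special answer $a$ to $x$.

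For $i\in X$, let $S^*_i=S_i$ if $x\neq x_0$, and $S^*_i=S'_i$ if $x=x_0$. Then $S^*_x=\dom a$, the entries of $a$ add up to $0$, and the prescribed values of the checks $\one_{S^*_i}$, $i\neq x$, add up to $2$. Let $\varepsilon^i\in\bb F^{S^*_i}$ satisfy $\sum_i\ell(\varepsilon^i)=2$. Consider the set $\cl B$ of all $\beta\in\bb F^Y$ such that
$$\beta|_{\dom a}=a-\varepsilon^x\quad\text{and}\quad\beta|_{S_i}+\varepsilon^i\text{ is ordinary for all }i\neq x.$$
Each $\beta\in\cl B$ belongs to a tight strategy whose only special answer is $a$. Hence $\Lambda_x(a,\cdot)$ vanishes on $\cl B$.

The set $\cl B$ is defined by a linear system for the entries of $\beta$ outside $\dom a$. By Lemma \ref{l_checks}(b) or (c), the only relation among the left hand sides comes from $\sum_{i\neq x}\one_{S^*_i}=-\one_{\dom a}$. The corresponding combination of the right hand sides is $2$ minus the sum of all entries of the $\varepsilon^i$, which is zero. So $\cl B$ is non-empty. By the same lemma, no combination of the left hand sides has weight one or two. The entries outside $\dom a$ of a uniformly random $\beta\in\cl B$ are therefore uniform and pairwise independent.

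The variance of the additive function $\Lambda_x(a,\cdot)$ on $\cl B$ is zero, and it is the sum of the variances of its summands. Hence this function does not depend on the entries outside $\dom a$. We can take $\varepsilon^x$ to be $0$, $\e_y$ or $2\e_y$ for any $y\in\dom a$, placing the rest of the error in another $\varepsilon^i$. Additivity now gives $\Lambda_x(a,\cdot)=0$.
\end{proof}

\section{Quantum strategies}\label{s_quantum}

Throughout this section, $\delta>0$ is rational, $\delta_{\rm t}(\cl G_\Gamma)\geq\delta$, and $p\in\cl C_{\rm t}$. We write $f\lesssim g$ if $f\leq Cg$, where $C$ can be computed from $k$ and $\delta$ alone. It is essential that $C$ does not depend on $m$, $n$ or $p$.

\begin{definition}
A \emph{repair} of $p$ consists of POVMs $\hat E^x$ and $F^y$ in a ${\rm t}$-model with the following properties. The outcomes of $\hat E^x$ are pairs $(a,\hat a)$, where $a\in A_x$, $\hat a\in\bb F^{\dom a}$ and $d(a,\hat a)\leq2$. Its first marginal $E^x$ satisfies $\mu(E^x_a,F^y_b)=p(a,b|x,y)$. The \emph{cost} of the repair is
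$$\sum_{x}\sum_{(a,\hat a)}\sum_{y\in\dom a}\sum_b[\hat a_y-b]\,\mu(\hat E^x_{a,\hat a},F^y_b).$$
\end{definition}

By Lemma \ref{l_model}, $p$ has a repair with $\hat a=a$. We shall show that every repair gives rise to a new one whose cost is almost $\cl I(p)-2$.

Fix a repair of cost $c$, and set $\eta=c/m$. By dilation, assume that all $\hat E^x$ and $F^y$ are PVMs. Let $h_{x,y}$ be the probability, for $\hat E^x$ and $F^y$, that $y\in\dom a$ and $\hat a_y\neq b$. Set $h_x=\sum_yh_{x,y}$, so that $\sum_xh_x\leq c$. In each set $X_j\setminus\{x_0\}$ choose seven questions with the smallest $h_x$, and call them \emph{reference questions}. Each of them satisfies
$$h_x\leq c/(m-7)\leq2\eta.$$
A point of $U_j$ is missed by $S_x$ for at most three $x\in X_j$. So any two points of $U_j$ lie in $S_x$ for a single reference question $x\in X_j$.

Let $\Delta(x,x')$ be the expectation of $d(\hat a,\hat a')$ for $\hat E^x$ and $\hat E^{x'}$.

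\begin{lemma}\label{l_hamming}
We have $\Delta(x,x')\lesssim h_x+h_{x'}+\eta$ for all $x,x'\in X$, and
\begin{equation}\label{eq_sync}
\sum_{x\in X}\dis(E^x,E^x)\lesssim\eta.
\end{equation}
\end{lemma}

\begin{proof}
Each $y$ lies in $S_x$ for some reference question $x$, and then $\dis(F^y,F^y)\leq2h_{x,y}$ by (\ref{eq_self}). Hence $\sum_y\dis(F^y,F^y)\lesssim\eta$.

Now fix $x$, $x'$ and $y$. Let $P_u$ be the projection of $\hat E^x$ for the event that $\hat a_y$ is defined and equals $u$. Let $T_u$ be the projection of $\hat E^{x'}$ for the event that $\hat a'_y$ is defined and differs from $u$. By Lemma \ref{l_transfer} with $Q=F^y$, the contribution of $y$ to $\Delta(x,x')$ is at most $3h_{x,y}+3h_{x',y}+6\dis(F^y,F^y)$. Summing over $y$ proves the first claim.

If $a\neq a'$ are answers to $x$, then $d(\hat a,\hat a')>2m-4\geq m$. Thus $\dis(E^x,E^x)\leq\Delta(x,x)/m$. Since $|X|=km$, we have $\sum_x\Delta(x,x)\lesssim c$, and (\ref{eq_sync}) follows.
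\end{proof}

Partition $Y$ into \emph{parts}, the atoms of the Boolean algebra generated by $\Yc$ and the sets $S_x$ of the reference questions. There are $r\leq2^{7k+1}$ parts. Each $U_j$ is a union of parts, and any two parts in $U_j$ lie in $S_x$ for a single reference question $x$. For each part $\sigma$, choose a reference question $x_\sigma$ with $\sigma\subseteq S_{x_\sigma}$. Let $P^\sigma$ be the marginal of $\hat E^{x_\sigma}$ with outcome $\hat a|_\sigma$.

Order the parts so that those in the core come first. Let $Z^j$ be the POVM obtained by measuring the $P^\sigma$, $\sigma\subseteq U_j$, one after another. That is, if these parts are $\sigma_1,\dots,\sigma_l$, then
$$Z^j_z=P^{\sigma_1}_{z|_{\sigma_1}}\cdots P^{\sigma_l}_{z|_{\sigma_l}}\cdots P^{\sigma_1}_{z|_{\sigma_1}},\qquad z\in\bb F^{U_j}.$$
Splitting $z$ into its core part $w$ and the rest $u$, we have
\begin{equation}\label{eq_kraus}
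Z^j_{w,u}=N_w^*B^j_uN_w,
\end{equation}
where $B^j$ is a POVM and $N_w$ does not depend on $j$. All the $Z^j$ thus have the same core marginal $Z^0_w=N_w^*N_w$.

\begin{lemma}\label{l_decode}
The following hold for all $j$ and $j'$.
\begin{itemize}
\item[(i)] The probability that $Z^j$ and $Z^{j'}$ disagree somewhere on $U_j\cap U_{j'}$ is $\lesssim\eta$.
\item[(ii)] For every function $y:\bb F^{U_j}\to U_j$,
$$\sum_z\mu\big(Z^j_z,\,1-F^{y(z)}_{z_{y(z)}}\big)\lesssim\eta.$$
\item[(iii)] For every function $x:\bb F^{U_j}\to X_j$,
$$\sum_z\ \sum_{a:\,d(a,z)>m}\mu\big(Z^j_z,E^{x(z)}_a\big)\lesssim\eta.$$
\item[(iv)] The sum of $\varphi(Z^j_z)$ over all $z$ that are not good is $\lesssim\eta$.
\item[(v)] The sum of $\varphi(Z^0_w)$ over all light $w$ is $\lesssim\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'\subseteq U_j$ be parts, and let $R$ and $R'$ be the marginals on them of a reference question covering both. By Lemma \ref{l_hamming}, $\dis(R,P^\sigma)\lesssim\eta$ and $\dis(R',P^{\sigma'})\lesssim\eta$. Lemma \ref{l_pinch} and (\ref{eq_triangle}) show that, for any POVM $Q$ with outcomes in $\bb F^\sigma$, the POVM $Q'_u=\sum_vP^{\sigma'}_vQ_uP^{\sigma'}_v$ satisfies
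$$\dis(Q',P^\sigma)\lesssim\dis(Q,P^\sigma)+\eta.$$
The marginal $Z^j|_\sigma$ is obtained from $P^\sigma$ by fewer than $r$ such steps. Since $\dis(P^\sigma,P^\sigma)\lesssim\eta$, we conclude that
\begin{equation}\label{eq_paste}
\dis(Z^j|_\sigma,P^\sigma)\lesssim\eta.
\end{equation}

(i) This follows from (\ref{eq_paste}), (\ref{eq_triangle}) and a union bound over the parts.

(ii) Fix a part $\sigma\subseteq U_j$. For $y\in\sigma$ and $u\in\bb F^\sigma$, let $P_{y,u}$ be the sum of the $Z^j_z$ with $y(z)=y$ and $z|_\sigma=u$, and let $T_{y,u}=1-F^y_{u_y}$. Then $\sum_{y,u}\mu(P^\sigma_u,T_{y,u})\leq h_{x_\sigma}\leq2\eta$. Apply Lemma \ref{l_transfer} with $Q=P^\sigma$, use (\ref{eq_paste}), and sum over $\sigma$.

(iii) If $d(a,z)>m$ then $d(\hat a,z)>m/2$, so $d(\hat a,z|_\sigma)>m/(2r)$ for some part $\sigma\subseteq U_j$. Fix $\sigma$. Let $P_{x,u}$ be the sum of the $Z^j_z$ with $x(z)=x$ and $z|_\sigma=u$. Let $T_{x,u}$ be the projection of $\hat E^x$ for the event $d(\hat a,u)>m/(2r)$. By Markov's inequality and Lemma \ref{l_hamming},
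$$\sum_{x,u}\mu(P^\sigma_u,T_{x,u})\leq\frac{2r}{m}\sum_{x\in X_j}\Delta(x,x_\sigma)\lesssim\frac{c+m\eta}{m}=2\eta.$$
Conclude as in (ii).

(iv) If $z$ is not good, choose $x(z)$ with no answer within distance $m$ of $z$, and apply (iii).

(v) To each outcome $u$ of $B^j$ assign an element $\kappa^j(u)\in K_j$. Take it to be the tuple of most frequent values of $u$ on the blocks $Y_v$ when this tuple is unique and lies in $K_j$, and choose it arbitrarily otherwise. For core words $w$ and $w'$, let $\xi_{w,w'}=N_w\tilde N_{w'}\xi$. By (\ref{eq_kraus}),
$$\mu(Z^j_{w,u},Z^{j'}_{w',u'})=\langle B^j_u\tilde B^{j'}_{u'}\xi_{w,w'},\xi_{w,w'}\rangle.$$
If $\xi_{w,w'}\neq0$, its normalisation and the POVMs $B^j$ and $\tilde B^{j'}$ define a strategy for $\cl G_\Gamma$ in $\cl C_{\rm t}$. Therefore
$$\delta\,\mu(Z^0_w,Z^0_{w'})=\delta\|\xi_{w,w'}\|^2\leq\sum_{j,j'}\sum_{u,u'}\mu(Z^j_{w,u},Z^{j'}_{w',u'}),$$
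where the inner sum runs over the pairs for which $\kappa^j(u)$ and $\kappa^{j'}(u')$ disagree on $V_j\cap V_{j'}$.

Sum this over light $w$ and $w'$. By Lemma \ref{l_flux}(ii), in each term on the right either one of the two words is not good, or they disagree on $U_j\cap U_{j'}$. By (i) and (iv), the probability that two copies of $Z^0$ both give light words is $\lesssim\eta$. By (i), so is the probability that they differ. This proves (v).
\end{proof}

\begin{proposition}\label{p_repair}
There is a constant $C$, computable from $k$ and $\delta$, such that if $p$ has a repair of cost $c$, then it has a repair of cost at most
$$\cl I(p)-2+Cc/m.$$
\end{proposition}

\begin{proof}
The estimates in Lemma \ref{l_decode} and (\ref{eq_sync}) concern joint distributions only. We may therefore dilate the $Z^j$ to PVMs.

Let $\cl Z_j$ be the set of good $z\in\bb F^{U_j}$ whose core part $w$ is not light. By Lemma \ref{l_flux}(i), for $z\in\cl Z_j$ we can choose a set $D(z)$ of at most two pairs $(x,y)$, with $x\in X_j$ and $y\in\dom\alpha_x(z)$, such that
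\begin{equation}\label{eq_gain}
\sum_{(x,y)\in D(z)}[\alpha_x(z)_y-z_y]\geq[f_j(w)].
\end{equation}

We define a new repair, keeping the $F^y$. If $x$ occurs in $D(z)$ and $a=\alpha_x(z)$, put $G_{x,z}=E^x_aZ^j_zE^x_a$. Assign to this operator the outcome $(a,\hat a)$, where $\hat a$ is obtained from $a$ by setting $\hat a_y=z_y$ whenever $(x,y)\in D(z)$. For fixed $x$ and $a$, these operators add up to at most $E^x_a$, and we assign the outcome $(a,a)$ to the remainder. The first marginal is $E^x$, so this is a repair of $p$. Let $c'$ be its cost.

Fix $j$, $z\in\cl Z_j$ and $(x,y)\in D(z)$. Write $a=\alpha_x(z)$, $Z=Z^j_z$, $E=E^x_a$, $G=EZE$ and $T=1-F^y_{z_y}$. The corresponding contribution to $\cl I(p)-c'$ is
\begin{equation}\label{eq_contrib}
\sum_b\big([a_y-b]-[z_y-b]\big)\mu(G,F^y_b)\geq[a_y-z_y]\varphi(G)-4\mu(G,T).
\end{equation}
Since $\tilde Z$ is a projection commuting with $Z$ and $E$,
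$$\varphi(G)=\|ZE\xi\|^2\geq\|ZE\tilde Z\xi\|^2=\|E\tilde Z\xi\|^2-\|(1-Z)E\tilde Z\xi\|^2.$$
Here $\|E\tilde Z\xi\|^2=\varphi(Z)-\mu(Z,1-E)$, and
$$\|(1-Z)E\tilde Z\xi\|\leq\|(1-Z)\tilde Z\xi\|+\|(1-E)\tilde Z\xi\|.$$
Hence
\begin{equation}\label{eq_G1}
\varphi(G)\geq\varphi(Z)-3\mu(Z,1-E)-2\mu(Z,1-Z).
\end{equation}
Next, $ZE\xi=Z\xi-Z(1-\tilde E)\xi+Z(E-\tilde E)\xi$, so
\begin{equation}\label{eq_G2}
\mu(G,T)=\|\tilde TZE\xi\|^2\leq3\mu(Z,T)+3\mu(Z,1-E)+3\|Z(E-\tilde E)\xi\|^2.
\end{equation}

We sum the error terms over $j$, $z$ and the at most two elements of $D(z)$. By parts (i), (ii) and (iii) of Lemma \ref{l_decode}, respectively, the sums of $\mu(Z,1-Z)$, $\mu(Z,T)$ and $\mu(Z,1-E)$ are $\lesssim\eta$. For the last of these, note that all answers other than $\alpha_x(z)$ are at distance more than $m$ from $z$. For fixed $j$ the projections $Z^j_z$ are orthogonal, so the sum of the terms $\|Z(E-\tilde E)\xi\|^2$ is at most
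$$2\sum_{x,a}\|(E^x_a-\tilde E^x_a)\xi\|^2=4\sum_x\dis(E^x,E^x)\lesssim\eta.$$
Combining (\ref{eq_gain})--(\ref{eq_G2}), and then using Lemma \ref{l_decode}(iv) and (v), we find computable constants $C_1$, $C_2$ and $C$ such that
\begin{align*}
\cl I(p)-c'&\geq\sum_j\sum_{z\in\cl Z_j}[f_j(z|_{\Yc})]\,\varphi(Z^j_z)-C_1\eta\\
&\geq\sum_{w\text{ not light}}\varphi(Z^0_w)\sum_j[f_j(w)]-C_2\eta\ \geq\ 2-C\eta.
\end{align*}
In the last step we used $\sum_j[f_j(w)]\geq\big[\sum_jf_j(w)\big]=2$.
\end{proof}

\begin{theorem}\label{th_sound}
Let $C$ be the constant of Proposition \ref{p_repair}. If $\delta_{\rm t}(\cl G_\Gamma)\geq\delta$ and $m\geq2C$, then $\cl I(p)\geq2$ for all $p\in\cl C_{\rm t}$.
\end{theorem}

\begin{proof}
Let $c_*$ be the infimum of the costs of the repairs of $p$. It is finite and non-negative. By Proposition \ref{p_repair}, $c_*\leq\cl I(p)-2+c_*/2$. Hence $\cl I(p)\geq2+c_*/2\geq2$.
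\end{proof}

\section{Violations of facet inequalities}\label{s_main}

\begin{theorem}\label{th_main}
There is an algorithm which, given a synchronous game $\cl G$ and a rational number $\delta>0$, produces a two-party scenario and a Bell functional $\cl I$ with coefficients in $\{0,1,2\}$ such that the following hold for ${\rm t}\in\{{\rm q},{\rm qc}\}$.
\begin{itemize}
\item[(i)] The inequality $\cl I\geq2$ is a facet of $\cl C_{\rm loc}$, and the minimum of $\cl I$ on $\cl C_{\rm ns}$ is $0$.
\item[(ii)] If $\cl G$ has a perfect ${\rm t}$-strategy, then $\cl I(p)=0$ for some $p\in\cl C_{\rm t}$.
\item[(iii)] If $\delta_{\rm t}(\cl G)\geq\delta$, then $\cl I(p)\geq2$ for all $p\in\cl C_{\rm t}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the system of Lemma \ref{l_convert}, and let $\delta'=\delta/(9|N(\cl G)|+1)$. Compute the constant $C$ of Proposition \ref{p_repair} from $k$ and $\delta'$, and choose a multiple $m$ of $3$ with $m\geq\max\{15,2C\}$. Search for $n$ and checks satisfying Lemma \ref{l_checks}. Statement (i) follows from Theorem \ref{th_facet} and Proposition \ref{p_basic}(ii). Statement (ii) follows from Lemma \ref{l_convert}(i) and Proposition \ref{p_basic}(iii). Statement (iii) follows from Lemma \ref{l_convert}(ii) and Theorem \ref{th_sound}.
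\end{proof}

We say that a correlation violates a facet \emph{maximally} if no non-signalling correlation violates it by more. Facets are specified by their integer coefficients. Whether a given inequality is a proper facet can be decided by linear algebra and linear programming.

\begin{corollary}\label{c_re}
The problem of deciding whether a proper two-party facet inequality is violated by a correlation in $\cl C_{\rm q}$ is RE-complete, and in particular undecidable. It remains so under the promise that the inequality either holds on $\cl C_{\rm qa}$ or is maximally violated in $\cl C_{\rm q}$.
\end{corollary}

\begin{proof}
For each fixed dimension, the existence of a violation is a sentence in the first order theory of the reals, and hence decidable. So the problem is in RE. For a Turing machine $M$, let $\cl I_M$ be the functional that Theorem \ref{th_main} assigns to the game $\cl G_M$ of Theorem \ref{th_mip} and $\delta=1/2$. If $M$ halts, then $\cl I_M$ vanishes at a point of $\cl C_{\rm q}$. Otherwise $\cl I_M\geq2$ on $\cl C_{\rm q}$, and hence on its closure.
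\end{proof}

\begin{corollary}\label{c_dim}
For every computable function $f$ there is a proper two-party facet inequality, of some description length $l$, which is maximally violated in $\cl C_{\rm q}$ but is not violated by any strategy of dimension at most $f(l)$.
\end{corollary}

\begin{proof}
Otherwise, one could decide whether $M$ halts by testing $\cl I_M\geq2$ in all dimensions up to $f(l)$.
\end{proof}

\begin{corollary}\label{c_tsirelson}
Each of the following occurs for some proper two-party facet inequality:
\begin{itemize}
\item[(i)] it holds on $\cl C_{\rm qa}$ and is maximally violated in $\cl C_{\rm qc}$;
\item[(ii)] it holds on $\cl C_{\rm qc}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The hierarchy of \cite{npa} gives computable lower bounds converging to $\delta_{\rm qc}(\cl G)$, so the condition $\delta_{\rm qc}(\cl G)>0$ is recursively enumerable. If it held for $\cl G_M$ whenever $M$ does not halt, the halting problem would be decidable. Hence $\delta_{\rm qc}(\cl G_M)=0$ for some non-halting $M$, as in \cite{mip}. Since $\cl C_{\rm qc}$ is compact, this game has a perfect ${\rm qc}$-strategy. Apply Theorem \ref{th_main}(ii) with ${\rm t}={\rm qc}$ and Theorem \ref{th_main}(iii) with ${\rm t}={\rm q}$ to $\cl I_M$.

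(ii) Apply Theorem \ref{th_main}, with $\delta=1$, to the game with one question and one answer in which that answer is forbidden.
\end{proof}

\noindent{\bf Remark.} In all these inequalities Bob has three answers, but the question sets and Alice's answer sets are very large. The reduction is computable, and we make no claim that it is efficient or that these phenomena occur in small scenarios. By \cite{ram}, the facets in Corollary \ref{c_tsirelson} are violated by almost quantum correlations, so their quantum bounds cannot be certified at that level of the hierarchy of \cite{npa}.

\end{document}
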